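\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem*{ntn}{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bfs}{\mathbf{s}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\scrF}{\mathscr{F}}
\newcommand{\WW}{\mathfrak{W}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
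\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Mp}{\operatorname{Mp}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Or}{\operatorname{O}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\myre}{\operatorname{Re}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\inv}{^{-1}}
\newcommand{\half}{\tfrac12}
\newcommand{\an}[1]{\langle #1\rangle}

\title{The local intertwining relation for Arthur packets of metaplectic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ishimoto established the local intertwining relation for tempered $L$-packets of $p$-adic metaplectic groups. We prove it for all Arthur packets of metaplectic groups, as defined by W.-W.~Li, for every Levi subgroup and over every local field of characteristic zero.
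\end{abstract}

\tableofcontents

\section{Introduction}

Arthur's classification \cite{Ar} describes the discrete automorphic spectrum of a quasi-split classical group in terms of local $A$-packets. The members of the packet of an $A$-parameter $\phi$ are labelled by characters of a finite group $A_\phi$, and the labels are defined through endoscopic character identities. The local intertwining relation gives them a second meaning. If $\phi$ comes from a Levi subgroup, then the values of the labels are the eigenvalues of normalized self-intertwining operators. For quasi-split symplectic and special orthogonal groups this is \cite[Theorem 2.4.1]{Ar}, whose proof was completed by Atobe, Gan, Ichino, Kaletha, M\'inguez and Shin \cite{AGIKMS}.

Let $F$ be a local field of characteristic zero and $\Mp_{2n}$ the metaplectic cover of $\Sp_{2n}(F)$. Its $L$-packets were constructed by Adams--Barbasch \cite{AB} and Gan--Savin \cite{GS}. For $p$-adic $F$ and tempered parameters, Ishimoto \cite{Is1} found the correct normalization of the intertwining operators. He deduced the local intertwining relation from its analogue for odd special orthogonal groups, and he later proved the missing non-quasi-split case of that analogue \cite{Is2}. F.~Chen and W.-W.~Li \cite{CL} studied the operators in the Bernstein blocks of the Weil representations.

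W.-W.~Li \cite{Li3} has since defined $A$-packets $\Pi_\phi$ of $\Mp_{2n}$ for all $A$-parameters and all $F$, and has proved the global multiplicity formula. His argument avoids the local intertwining relation, and he poses its non-tempered case as a problem in the introduction of \cite{Li3}. We solve this problem here.

To state the result, let $P$ be a standard parabolic subgroup of $\Mp_{2n}$ with Levi subgroup $M$. Let $\phi_M$ be an $A$-parameter for $M$, let $\phi$ be the resulting parameter for $\Mp_{2n}$, and let $\pi_M\in\Pi_{\phi_M}$. A Weyl element $w$ fixing $\phi_M$ determines an element $x_w\in A_\phi$ and a normalized operator $R_P(w,\pi_M)$ on $\Ind_P^{\Mp_{2n}}(\pi_M)$, defined in \S\ref{io}. For tempered parameters this is Ishimoto's operator. In general his factor $\gamma(\half,\cdot,\psi)$ is replaced by $\varepsilon(\half,\cdot,\psi)$, and the remaining factor is taken in Arthur's form. These choices affect the sign (Remark \ref{compare}).

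\begin{thm}
Let $F$ be any local field of characteristic zero and $\phi_M$ any $A$-parameter for $M$. Then $R_P(w,\pi_M)$ is well defined and multiplicative in $w$. Every irreducible subrepresentation $\pi$ of $\Ind_P^{\Mp_{2n}}(\pi_M)$ has a unique label $\eta_\pi$ in $\Pi_\phi$, and
\[
R_P(w,\pi_M)|_\pi=\eta_\pi(x_w).
\]
\end{thm}

Theorem \ref{main} gives the full statement, including the endoscopic form of the relation. We use Arthur's classification and results derived from it, so we inherit its reliance on the twisted weighted fundamental lemma (see \cite{AGIKMS} and \cite[\S1]{Li3}). We make no further hypothesis.

The proof in \cite{Is1} uses the theta correspondence with the two forms of $\SO_{2n+1}$. We use instead the split group $\SO_{2r+1}$ with $r$ large, as Gan and Ichino did in \cite{GI2}. There are three steps.

First we compare the normalized operators of a unitary representation with those of its theta lift (\S\S\ref{functionals}--\ref{transfer}). The equivariant map we use is that of Gan--Ichino \cite{GI1}. It was adapted to metaplectic groups in \cite{Is1}, and R.~Chen and J.~Zou \cite{CZ} applied it to $A$-packets of $p$-adic even orthogonal and unitary groups. Over an archimedean field, the gamma factor in its functional equation can be singular at the relevant point however large $r$ is, so the usual non-vanishing argument fails. Lemma \ref{nonvan} replaces that argument.

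Next we compute the eigenvalues for the Langlands quotients contained in an $A$-packet (\S\ref{langlands}). This adapts the ``main diagram'' of \cite{AGIKMS}.

Finally, after enlarging the parameter, we realize an arbitrary member of a packet as a component of a discrete automorphic representation whose other components are all such Langlands quotients (\S\ref{proof}). The obstruction to doing so is a collection of global root numbers. We remove it by quadratic twists, in the manner of Waldspurger \cite{Wa}. The multiplicity formulas of Arthur and Li then determine the label of the theta lift.

For $p$-adic $F$, J.~Chen \cite{Ch} has shown by local methods that the packets $\Pi_\phi$ are multiplicity free and satisfy the Adams conjecture for large $r$. This gives the uniqueness of labels in that case, and it overlaps with our last step. We do not use his results.

\begin{ntn}
Let $L_F$ be the Weil group of $F$ if $F$ is archimedean, and its product with $\SL_2(\C)$ otherwise. Fix a nontrivial unitary character $\psi$ of $F$. We give $F$ the self-dual Haar measure, and a vector space with a basis the product measure. For a representation $\xi$ of $L_F$ put
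\[
\gamma(s,\xi,\psi)=\varepsilon(s,\xi,\psi)\frac{L(1-s,\xi^\vee)}{L(s,\xi)},\qquad
\gamma_A(s,\xi,\psi)=\varepsilon(s,\xi,\psi)\frac{L(1+s,\xi)}{L(s,\xi)}.
\]
For a representation $\tau$ of $\GL_k=\GL_k(F)$ put $\tau_s=\tau\otimes|\det|^s$. If $\tau$ is irreducible, $z_\tau$ is the sign by which $-1$ acts. Induction is normalized, and $\tau\rtimes\pi$ denotes induction from a maximal parabolic subgroup. Intertwining operators act on vectors that are finite under a fixed good maximal compact subgroup $K$, and holomorphy refers to the compact picture. For their basic theory and the Langlands classification on covering groups, see \cite{BW,BJ,Li1}. We write $\calS(X)$ for the Schwartz--Bruhat space of $X$.
\end{ntn}

\section{Metaplectic and orthogonal groups}

\subsection{Symplectic and orthogonal groups}\label{groups}

Let $W=W_n$ be the symplectic space with basis $y_1,\dots,y_n,y_1^*,\dots,y_n^*$, where the $y_i$ and the $y_i^*$ span Lagrangian subspaces and $\an{y_i,y_j^*}=\delta_{ij}$. Let $V=V_r$ have basis $x_1,\dots,x_r,x_0,x_1^*,\dots,x_r^*$ and quadratic form
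\[
q\Bigl(c_0x_0+\sum_{i\ge1}(c_ix_i+c_i^*x_i^*)\Bigr)=c_0^2+\sum_{i\ge1}c_ic_i^*.
\]
Put $b_q(v,v')=q(v+v')-q(v)-q(v')$ and $\SO_{2r+1}=\SO(V_r)$. For $x,x'\in V$, let $x\wedge x'$ be the endomorphism $v\mapsto b_q(v,x')x-b_q(v,x)x'$.

We use the pinnings of \cite[\S7.1]{Is1}. The simple root vectors of $\SO_{2r+1}$ are $x_i\wedge x_{i+1}^*$ for $i<r$, and $x_r\wedge x_0$. Those of $\Sp(W)$ are
\[
X_{\alpha_i}\colon\ y_{i+1}\mapsto y_i,\quad y_i^*\mapsto-y_{i+1}^*\quad(i<n),\qquad
X_{\alpha_n}\colon\ y_n^*\mapsto y_n,
\]
the other basis vectors being sent to zero.

\subsection{Metaplectic group and Weil representation}

Following \cite{Li3}, we let $\Mp_{2n}$ be the push-out of the metaplectic double cover of $\Sp(W_n)$ along $\mu_2\subset\mu_8$. This does not change the genuine representations. Unipotent subgroups lift canonically to $\Mp_{2n}$. For a simple root $\alpha$ of either group, we can therefore define
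\[
\widetilde w_\alpha=\exp(X_\alpha)\exp(-X_{-\alpha})\exp(X_\alpha)
\]
in $\Mp_{2n}$ or $\SO_{2r+1}$, where $[X_\alpha,X_{-\alpha}]$ is the coroot. For a symmetric matrix $c$, let $n(c)$ be the unipotent element that fixes the $y_j$ and sends $y_j^*$ to $y_j^*+\sum_ic_{ij}y_i$. Let $\gamma_F(\psi)\in\mu_8$ be the Weil index of $x\mapsto\psi(x^2)$. It is also the Weil index of $\psi\circ q$.

The Weil representation $\omega_{r,n}$ of $\Mp_{2n}\times\Or(V_r)$ is genuine and acts on $\calS(V^n)$. There is a homomorphism $m\colon\GL_n\to\Mp_{2n}$, independent of $r$ and lifting the Siegel Levi subgroup, such that
\begin{equation}\label{weil}
\begin{aligned}
\omega_{r,n}(h)\varphi(v)&=\varphi(h\inv v)\qquad(h\in\Or(V)),\\
\omega_{r,n}(m(a))\varphi(v)&=|\det a|^{r+\frac12}\varphi(va),\\
\omega_{r,n}(n(c))\varphi(v)&=\psi\Bigl(\half\sum_{i,j}c_{ij}b_q(v_i,v_j)\Bigr)\varphi(v),\\
\omega_{r,n}(\widetilde w_{\alpha_n})\varphi(v)&=\gamma_F(\psi)\,|2|^{\frac12}\int_V\varphi(v_1,\dots,v_{n-1},v')\,\psi(b_q(v_n,v'))\,dv'.
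\end{aligned}
\end{equation}
Here $|2|^{1/2}dv'$ is the self-dual measure on $V$. To check the constant in the last line, note that $\exp(-X_{-\alpha_n})=\widetilde w_{\alpha_n}\exp(X_{\alpha_n})\widetilde w_{\alpha_n}\inv$. This element therefore acts in the last variable by convolution with $\gamma_F(\psi)\psi(-q)$, and multiplying on both sides by $\psi(q)$ gives the formula.

All parametrizations of genuine representations below are relative to the Weil representations \eqref{weil}. In references whose conventions differ by a factor $2$, the character $\psi$ is to be rescaled accordingly.

By means of $m$, the standard Levi subgroups of $\Mp_{2n}$ become direct products
\begin{equation}\label{levi}
M=\GL_{k_1}\times\dots\times\GL_{k_m}\times\Mp_{2n_0}.
\end{equation}
On the double cover, this identification amounts to the twist $\tau\mapsto\tau\otimes\chi_\psi$ of \cite{GS,Is1}. We write $P=MN$ for the standard parabolic subgroups of $\Mp_{2n}$ and $Q=LU$ for those of $\SO_{2r+1}$.

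\section{$A$-parameters for $\Mp(W)$ and $\SO(V)$}

\subsection{Parameters and their component groups}

An $A$-parameter for $\GL_k$ is a $k$-dimensional representation $\phi=\bigoplus_j\xi_j\boxtimes S_{b_j}$ of $L_F\times\SL_2(\C)$. Here $\xi_j$ is irreducible and bounded on the Weil group, and $S_b$ is the irreducible algebraic representation of dimension $b$. We abbreviate $1\boxtimes S_b$ to $S_b$. Put
\[
\phi^L=\bigoplus_j\bigoplus_{i=1}^{b_j}\xi_j|\cdot|^{\frac{b_j+1}2-i},\qquad
\phi^t=\bigoplus_{b_j\text{ odd}}\xi_j.
\]
Let $\tau(\phi)$ be the irreducible representation of $\GL_k$ with $L$-parameter $\phi^L$. It is unitary. We call $\phi$ tempered if all $b_j$ equal $1$.

An $A$-parameter for $\Mp_{2n}$ or $\SO_{2n+1}$ is a symplectic $A$-parameter $\phi$ of dimension $2n$. Let $A_\phi$ be the component group of its centralizer in $\Sp_{2n}(\C)$. It is a vector space over $\Z/2\Z$ with a basis $\{a_{\phi'}\}$ indexed by the isomorphism classes of irreducible symplectic summands $\phi'$ of $\phi$. We extend the notation $a_{\phi'}$ additively, with irreducible non-symplectic summands contributing zero. Thus $a_{\phi'}\in A_\phi$ is defined whenever all irreducible symplectic summands of $\phi'$ occur in $\phi$. Let $x_\phi\in A_\phi$ be the image of $\phi(1,-1)$. There is a surjection
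\begin{equation}\label{surj}
A_\phi\longrightarrow A_{\phi^t},\qquad
a_{\xi\boxtimes S_b}\longmapsto\begin{cases}a_\xi&b\text{ odd},\\0&b\text{ even}.\end{cases}
\end{equation}

\subsection{Parameters for Levi subgroups}

An $A$-parameter for the group \eqref{levi} is a tuple $\phi_M=(\phi_1,\dots,\phi_m;\phi_0)$ of $A$-parameters for its factors. It defines
\begin{equation}\label{phi}
\phi=\phi_0\oplus\bigoplus_{i=1}^m(\phi_i\oplus\phi_i^\vee),\qquad
\tau_M=\tau(\phi_1)\otimes\dots\otimes\tau(\phi_m).
\end{equation}
We have $A_{\phi_0}\subset A_\phi$ and $x_{\phi_0}=x_\phi$.

Let $\WW_m=\mathfrak S_m\ltimes(\Z/2\Z)^m$ be the group of signed permutations. Its Coxeter generators are the transpositions $t_i=(i,i+1)$ for $i<m$, and the sign change $t_m$ of the last letter. It acts on the tuples $\phi_M$ by permuting and dualizing $\phi_1,\dots,\phi_m$; this may change $M$. Let $I(w)$ be the set of letters whose sign is changed by $w$, and let $\WW_\phi$ be the stabilizer of $\phi_M$. For $w\in\WW_\phi$ put
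\[
x_w=\sum_{i\in I(w)}a_{\phi_i}\in A_\phi.
\]
The map $w\mapsto x_w$ is a homomorphism. Moreover $x_w$ is unchanged when $(\phi_M,w)$ is replaced by $(w_1\phi_M,w_1ww_1\inv)$.

This is the element $x_w$ of \cite[\S\S3--4]{Is1}, namely the class of a lift of $w$ to the centralizer of $\phi$ that is trivial on $\phi_0$. Indeed, the determinant of an isometry $g$ of an even-dimensional complex quadratic space is $(-1)^{\dim\Lambda/(\Lambda\cap g\Lambda)}$ for any Lagrangian $\Lambda$. One applies this to the multiplicity spaces of $\bigoplus_i(\phi_i\oplus\phi_i^\vee)$.

We use the same notation for Levi subgroups of $\SO_{2n+1}$.

\section{$A$-packets for $\Mp(W)$ and the main theorem}

Let $\phi$ be an $A$-parameter for $\Mp_{2n}$. Represent $x\in A_\phi$ by an involution, with eigenspace decomposition $\phi=\phi_+\oplus\phi_-$. Arthur attaches to $(\phi_+,\phi_-)$ a stable distribution on a product of two split odd special orthogonal groups. Let $T_{\phi,x}$ be its endoscopic transfer to $\Mp_{2n}$, multiplied by $\varepsilon(\half,\phi_-|_{L_F},\psi)$. The following results of W.-W.~Li are summarized in \cite[\S1]{Li3}.

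\begin{thm}[\cite{Li3}]\label{packets}
\begin{enumerate}[(1)]
\item The distribution $T_{\phi,x}$ depends only on $\phi$ and $x$. For each character $\eta$ of $A_\phi$ there is a genuine unitary representation $\pi_{\phi,\eta}$ of finite length, possibly zero, such that
\begin{equation}\label{ecr}
T_{\phi,x}=\sum_\eta\eta(x_\phi+x)\tr\pi_{\phi,\eta}\qquad(x\in A_\phi).
\end{equation}
As a representation of the double cover, $\pi_{\phi,\eta}$ is unchanged when $\psi$ is rescaled by a square.
\item If $\phi$ is tempered, then $\pi_{\phi,\eta}$ is the irreducible tempered representation attached to $(\phi,\eta)$ in \cite{AB,GS}.
\item Write $\phi^L=\phi^t\oplus\bigoplus_{i=1}^l(\xi_i|\cdot|^{e_i}\oplus\xi_i^\vee|\cdot|^{-e_i})$, with $\xi_i$ irreducible and tempered and $e_1\ge\dots\ge e_l>0$. Suppose that $\eta$ is the pull-back under \eqref{surj} of a character $\eta^t$ of $A_{\phi^t}$. Then $\pi_{\phi,\eta}$ contains the Langlands quotient $\pi^L_{\phi,\eta}$ of
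\[
\Ind\bigl(\tau(\xi_1)_{e_1}\otimes\dots\otimes\tau(\xi_l)_{e_l}\otimes\pi_{\phi^t,\eta^t}\bigr).
\]
\end{enumerate}
\end{thm}

The packet $\Pi_\phi$ consists of the irreducible summands of the $\pi_{\phi,\eta}$. We call $\eta$ a label of $\pi$ if $\pi\subset\pi_{\phi,\eta}$. The next lemma is proved as in \cite[Proposition 4.4.1]{Li3}; see also \cite[\S2]{Ch}.

\begin{lem}\label{induction}
In the situation of \eqref{phi}, we have $\Ind_P(\tau_M\otimes\pi_{\phi_0,\eta_0})\cong\bigoplus_\eta\pi_{\phi,\eta}$, where $\eta$ runs over the characters of $A_\phi$ extending $\eta_0$.
\end{lem}

\begin{proof}
Represent $x\in A_{\phi_0}$ by an involution that is the identity on each $\phi_i\oplus\phi_i^\vee$. Then $\phi_-=(\phi_0)_-$, and all general linear factors lie in the first factor of the endoscopic group. Arthur's stable distributions are compatible with parabolic induction \cite[\S2.2]{Ar}. In this position the transfer also commutes with parabolic induction, with no central twist \cite[\S3.8]{Li2}. Hence $T_{\phi,x}$ is induced from $\tau_M\otimes T_{\phi_0,x}$. Now apply \eqref{ecr} and Fourier inversion on $A_{\phi_0}$.
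\end{proof}

Our main theorem concerns the operators $\calR_P$ and $R_P$ defined in \S\ref{io}.

\begin{thm}\label{main}
Let $F$ be a local field of characteristic zero. Let $\phi_M$ be an $A$-parameter for a standard Levi subgroup $M$ of $\Mp_{2n}$, and let $\pi_M=\tau_M\otimes\pi_0$ with $\pi_0\in\Pi_{\phi_0}$.
\begin{enumerate}[(1)]
\item Every $\pi\in\Pi_\phi$ has exactly one label $\eta_\pi$.
\item The operators $\calR_P(w,\pi_{M,\bfs})$, $w\in\WW_m$, are holomorphic at $\bfs=0$ and satisfy the cocycle relation \eqref{cocycle}.
\item For $w\in\WW_\phi$, the operator $R_P(w,\pi_M)$ acts on each irreducible subrepresentation $\pi\subset\Ind_P(\pi_M)$ by the scalar $\eta_\pi(x_w)$.
\item For $w\in\WW_\phi$, $x\in A_{\phi_0}$ and every anti-genuine test function $f$,
\[
\sum_{\eta_0}\eta_0(x)\tr\Bigl(R_P(w,\tau_M\otimes\pi_{\phi_0,\eta_0})\,\Ind_P(\tau_M\otimes\pi_{\phi_0,\eta_0})(f)\Bigr)=T_{\phi,\,x_\phi+x+x_w}(f).
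\]
\end{enumerate}
\end{thm}

In \S\ref{red} we derive the theorem from Proposition \ref{key}, which is proved in \S\ref{proof}.

\section{$A$-packets and the local intertwining relation for $\SO(V)$}

Let $\phi$ be an $A$-parameter for the split group $\SO_{2r+1}$. We write $\sigma_{\phi,\eta}$ for the direct sum of the members of Arthur's packet with label $\eta$, counted with multiplicity \cite[Theorem 1.5.1]{Ar}. It is zero if $\eta$ is nontrivial on the image of $-1$. The following is \cite[\S2.3, Theorems 2.2.1 and 2.4.1]{Ar}, together with \cite[\S1]{AGIKMS}.

\begin{thm}\label{so}
Let $\phi_M=(\phi_1,\dots,\phi_m;\phi_0)$ be an $A$-parameter for the Levi subgroup $L$ of $Q$, and let $\sigma_L=\tau_M\otimes\sigma_0$ with $\sigma_0$ in the packet of $\phi_0$.
\begin{enumerate}[(1)]
\item The operators $\calR_Q(w,\sigma_{L,\bfs})$ are holomorphic at $\bfs=0$ and satisfy \eqref{cocycle}.
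\item For $w\in\WW_\phi$, $x\in A_{\phi_0}$ and every test function $f$,
\[
\sum_{\eta_0}\eta_0(x)\tr\Bigl(R_Q(w,\tau_M\otimes\sigma_{\phi_0,\eta_0})\,\Ind_Q(\tau_M\otimes\sigma_{\phi_0,\eta_0})(f)\Bigr)=\sum_\eta\eta(x+x_w)\tr\sigma_{\phi,\eta}(f).
\]
\end{enumerate}
\end{thm}

\begin{cor}\label{soscalar}
If $\sigma_0\subset\sigma_{\phi_0,\eta_0}$, $w\in\WW_\phi$ and $x_w\in A_{\phi_0}$, then $R_Q(w,\sigma_L)$ is the scalar $\eta_0(x_w)$.
\end{cor}

\begin{proof}
The right side in (2) is the same for $(w,x)$ and $(1,x+x_w)$. Put $I=\Ind_Q(\tau_M\otimes\sigma_{\phi_0,\eta_0})$. Fourier inversion in $x$ gives $\tr(R_Q(w)I(f))=\eta_0(x_w)\tr I(f)$. By linear independence of characters, $\eta_0(x_w)R_Q(w)$ has trace equal to the dimension on each multiplicity space of $I$. It has finite order by (1), so it is the identity.
\end{proof}

\section{Theta correspondence in the stable range}

Let $d>n+1$ and $r=n+d$. For an irreducible genuine representation $\pi$ of $\Mp_{2n}$, let $\theta_d(\pi)$ be its small theta lift with respect to $\omega_{r,n}$, restricted to $\SO_{2r+1}$. It is nonzero and irreducible.

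\subsection{Local theta lifts}

Suppose that $\pi$ is unitary, and let $\overline{\omega}_{r,n}$ be the complex conjugate of $\omega_{r,n}$. J.-S.~Li \cite{JSL1} showed that the Hermitian form
\[
(\varphi\otimes v,\varphi'\otimes v')\longmapsto\int_{\Sp(W)}(\overline\omega_{r,n}(g)\varphi,\varphi')\,(\pi(g)v,v')\,dg
\]
converges absolutely and is positive semidefinite, and that the associated unitary representation of $\SO_{2r+1}$ is $\theta_d(\pi)$. (Irreducible representations of $\SO_{2r+1}$ are self-dual, so no contragredient is needed.)

Sending $v$ to the class of $\varphi\otimes v$ therefore defines a bounded operator $\calB(\varphi)$ from the Hilbert space of $\pi$ to that of $\sigma=\theta_d(\pi)$. It satisfies
\begin{gather}
\calB(\overline\omega_{r,n}(g,h)\varphi)=\sigma(h)\calB(\varphi)\pi(g)\inv,\label{Bequiv}\\
\|\calB(\varphi)v\|^2=\int_{\Sp(W)}(\overline\omega_{r,n}(g)\varphi,\varphi)\,(\pi(g)v,v)\,dg.\label{Bnorm}
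\end{gather}
The invariant seminorm $\varphi\mapsto\|\calB(\varphi)\|$ is continuous. This follows from the Cartan decomposition, the bound $|(\omega_{r,n}(m(a))\varphi,\varphi')|\le|\det a|^{-r-1/2}\|\varphi\|_1\|\varphi'\|_\infty$, and the inequality $r>2n$.

For tempered representations, the lift was determined by Gan and Ichino. The assumption on non-split orthogonal groups made in their paper is supplied by \cite{Is2}.

\begin{thm}[{\cite[Proposition 6.1]{GI2}}]\label{temperedlift}
If $\phi$ is tempered, then $\theta_d(\pi_{\phi,\eta})\subset\sigma_{\phi\oplus S_{2d},\eta'}$ for a character $\eta'$ extending $\eta$.
\end{thm}

\subsection{A product formula}

Let $\dot F$ be a number field, and fix a nontrivial character $\dot\psi$ of $\mathbb A_{\dot F}/\dot F$. A discrete global parameter is a formal sum $\dot\phi=\boxplus_i\,\dot\xi_i\boxtimes S_{b_i}$ of distinct terms and of total dimension $2n$. Here $\dot\xi_i$ is a self-dual cuspidal representation of a general linear group, symplectic if $b_i$ is odd and orthogonal if $b_i$ is even. We consider only the case where each $\dot\xi_i$ is tempered at all places, so that each $\dot\phi_v$ is an $A$-parameter in our sense. Put $a_{i,v}=a_{\dot\xi_{i,v}\boxtimes S_{b_i}}\in A_{\dot\phi_v}$ and
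\begin{equation}\label{epsi}
\epsilon_i(\dot\phi)=\varepsilon(\half,\dot\xi_i)^{b_i}\prod_{j:\ b_i+b_j\text{ odd}}\varepsilon(\half,\dot\xi_i\times\dot\xi_j)^{\min(b_i,b_j)}\in\{\pm1\}.
\end{equation}

\begin{prop}\label{product}
Let $\pi_v\subset\pi_{\dot\phi_v,\eta_v}$ be irreducible, with $\pi_v$ unramified and $\eta_v=1$ for almost all $v$. Suppose that $\prod_v\eta_v(a_{i,v})=\epsilon_i(\dot\phi)$ for all $i$. Then there are characters $\eta'_v$, almost all trivial, such that
\[
\theta_d(\pi_v)\subset\sigma_{\dot\phi_v\oplus S_{2d},\eta'_v}\ \text{ for all }v,\qquad
\prod_v\eta'_v(a_{i,v})=\epsilon_i(\dot\phi)\ \text{ for all }i.
\]
\end{prop}

\begin{proof}
The product over $j$ in \eqref{epsi} is the value of Arthur's sign character \cite[\S1.5]{Ar} on the $i$-th generator, because $S_b\otimes S_{b'}$ has $\min(b,b')$ irreducible summands. The first factor is the metaplectic correction of \cite{Li3}. By Li's multiplicity formula \cite[\S1]{Li3}, the hypothesis therefore implies that $\bigotimes_v\pi_v$ occurs in the discrete spectrum of $\Mp_{2n}$.

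By a theorem of J.-S.~Li (\cite{JSL2}; see \cite[Theorem 2.1]{GI2}), the representation $\bigotimes_v\theta_d(\pi_v)$ then occurs in the discrete spectrum of $\SO_{2r+1}$. Its parameter is $\dot\phi\boxplus S_{2d}$ \cite[\S3.2]{GI2}. Since $2d>b_i$, Arthur's sign character for this parameter takes the value \eqref{epsi} on the $i$-th generator. The assertion is now Arthur's multiplicity formula \cite[Theorem 1.5.2]{Ar}.
\end{proof}

\section{Intertwining operators}

In \S\ref{reps} and \S\ref{io}, $G$ is either $\Mp_{2n}$ or $\SO_{2n+1}$. We let $P=MN$ be a standard parabolic subgroup with $M=\GL_{k_1}\times\dots\times\GL_{k_m}\times G_0$.

\subsection{Representatives and Haar measures}\label{reps}

An element $w\in\WW_m$ determines an element $w_T$ of the Weyl group of the diagonal torus. It moves the blocks of $M$ according to $w$ and keeps the positive roots of $M$ positive. Let $P'=M'N'$ be the standard parabolic subgroup whose Levi subgroup is the image of $M$.

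Put $\dot w_\alpha=\gamma_F(\psi)\inv\widetilde w_\alpha$ if $G=\Mp_{2n}$ and $\alpha=\alpha_n$, and $\dot w_\alpha=\widetilde w_\alpha$ in all other cases. The $\widetilde w_\alpha$ satisfy the braid relations, also in $\Mp_{2n}$, since conjugation respects the canonical lifts of root subgroups (cf.\ \cite[\S4]{GL}). Hence so do the $\dot w_\alpha$. Let $\dot w$ be their product along a reduced expression of $w_T$.

Let $\vartheta$ be the involution of $\GL_k$ that preserves the standard pinning and differs from $a\mapsto{}^ta\inv$ by an inner automorphism. Put $\tau^\vartheta=\tau\circ\vartheta$, which is isomorphic to $\tau^\vee$ for irreducible $\tau$. Conjugation by $\dot w$ permutes the general linear factors of $M$, applies $\vartheta$ to those indexed by $I(w)$, and is the identity on $G_0$. In the metaplectic case, one sees from \eqref{weil} that the $\dot w_\alpha$ normalize the image under $m$ of the diagonal torus, so conjugation respects the decomposition \eqref{levi}.

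For a representation $\pi_M$ of $M$, let $w\pi_M$ be the representation $x\mapsto\pi_M(\dot w\inv x\dot w)$ of $M'$ on the same space. Then $w'(w\pi_M)=(w'w)\pi_M$.

Let $\bar N$ be opposite to $N$, and put $N_w=N'\cap\dot w\bar N\dot w\inv$. We give $N_w$ the Haar measure defined by a Chevalley basis extending the pinning.

\subsection{Normalized operators}\label{io}

Let $\phi_M$ be an $A$-parameter for $M$, and $\pi_0$ a unitary representation of $G_0$ of finite length, genuine if $G$ is metaplectic. Put $\pi_M=\tau_M\otimes\pi_0$. For $\bfs\in\C^m$, let $\pi_{M,\bfs}$ and $\phi^L_{M,\bfs}$ be obtained from $\pi_M$ and $(\phi_1^L,\dots,\phi_m^L;\phi_0^L)$ by twisting the $i$-th entry by $|\cdot|^{s_i}$. The operator $\calM(w,\pi_{M,\bfs})\colon\Ind_P(\pi_{M,\bfs})\to\Ind_{P'}(w\pi_{M,\bfs})$ is the meromorphic continuation of
\[
\calM(w,\pi_{M,\bfs})\scrF(g)=\int_{N_w}\scrF(\dot w\inv\nu g)\,d\nu.
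\]
Let $\Ad_w$ be the representation of the dual group of $M$ on the sum of the positive root spaces of $\mathfrak{sp}_{2n}(\C)$ whose roots are made negative by $w_T$. We define
\[
\calR_P(w,\pi_{M,\bfs})=c(w,\bfs)\,\gamma_A(0,\Ad_w\circ\phi^L_{M,\bfs},\psi)\,\calM(w,\pi_{M,\bfs}),
\]
where $c(w,\bfs)=1$ for $\SO_{2n+1}$, and
\[
c(w,\bfs)=\prod_{i\in I(w)}|2|^{-k_i/2}\,\varepsilon(\half+s_i,\phi_i^L,\psi)\inv\qquad\text{for }\Mp_{2n}.
\]
For $\SO_{2n+1}$ this is Arthur's operator. We suppress the dependence on $\phi_0$, and often the subscript $P$. The cocycle relation is the identity of meromorphic functions
\begin{equation}\label{cocycle}
\calR(w'w,\pi_{M,\bfs})=\calR(w',w\pi_{M,\bfs})\circ\calR(w,\pi_{M,\bfs})\qquad(w,w'\in\WW_m).
\end{equation}
It holds whenever $\ell(w'w)=\ell(w')+\ell(w)$, because the representatives, the integrals and the normalizing factors then all factorize.

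Suppose that $w\in\WW_\phi$. The pinning and $\psi$ define a Whittaker datum on $\prod_i\GL_{k_i}$, which is preserved by $w$. Let $\mathcal I$ be the standard module with quotient $\tau_M$. There is a unique isomorphism $w\mathcal I\to\mathcal I$ preserving a nonzero Whittaker functional, and it induces an isomorphism $\calA_w\colon w\tau_M\to\tau_M$ \cite[\S2.2]{Ar}. We use the same symbol for the map induced by $\calA_w\otimes1$. If $\calR_P(w,\pi_{M,\bfs})$ is holomorphic at $\bfs=0$, we put
\[
R_P(w,\pi_M)=\calA_w\circ\calR_P(w,\pi_{M,0}).
\]
By uniqueness, $\calA_{w'w}=\calA_{w'}\calA_w$. Likewise, the map $\calA_{w_1ww_1\inv}$ for $w_1\tau_M$ is the same linear map as $\calA_w$. Hence, if all the operators are holomorphic at $0$ and \eqref{cocycle} holds, then
\begin{equation}\label{conj}
\begin{aligned}
R(w'w,\pi_M)&=R(w',\pi_M)R(w,\pi_M),\\
R(w_1ww_1\inv,w_1\pi_M)&=\calR(w_1,\pi_M)\,R(w,\pi_M)\,\calR(w_1,\pi_M)\inv
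\end{aligned}
\end{equation}
for $w,w'\in\WW_\phi$ and $w_1\in\WW_m$.

When $m=1$ and $w=t_1$, we write simply $\calM(\tau_s\otimes\pi_0)$, $\calR(\tau_s\otimes\pi_0)$, $\calA$ and $R(\tau\otimes\pi_0)$. For $\tau=\tau(\phi_1)$ on $\GL_k$, the metaplectic operator $\tau_s\rtimes\pi_0\to\tau^\vartheta_{-s}\rtimes\pi_0$ is thus
\begin{equation}\label{maximal}
\calR(\tau_s\otimes\pi_0)=\frac{\gamma_A(s,\phi_1^L\otimes\phi_0^L,\psi)\,\gamma_A(2s,\Sym^2\phi_1^L,\psi)}{|2|^{k/2}\,\varepsilon(\half+s,\phi_1^L,\psi)}\,\calM(\tau_s\otimes\pi_0),
\end{equation}
where $\tau^\vartheta_{-s}$ means $(\tau^\vartheta)_{-s}$. In the orthogonal case the denominator is omitted.

\begin{rem}\label{compare}
The Weil index in the normalizing factor of \cite{Is1} is absorbed in $\dot w$, and the power of $|2|$ in the Haar measure used there is absorbed in $c(w,\bfs)$. For $w\in\WW_\phi$, the representations $\bigoplus_{i\in I(w)}\phi_i^L$ and $\Ad_w\circ\phi_{M,0}^L$ are self-dual. If $\phi$ is tempered, their $L$-factors are finite at $\half$ and $1$, so $R_P(w,\pi_M)$ is the operator of \cite{Is1}.

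For non-tempered parameters, writing $\gamma$ in place of $\gamma_A$ and $\varepsilon$ in \eqref{maximal} can give the wrong sign. For example, if $\phi_1=\phi_0=S_2$, each of the three $L$-factors involved has a simple pole at the relevant point, and the operator at $s=0$ would be multiplied by $-1$.
\end{rem}

\begin{lem}\label{gl}
Let $i<m$. The operator $\calR(t_i,\pi_{M,\bfs})$ is holomorphic where $\myre s_i=\myre s_{i+1}$, and its inverse is $\calR(t_i,t_i\pi_{M,\bfs})$. If $\phi_i\cong\phi_{i+1}$ and $s_i=s_{i+1}$, then $\calA_{t_i}\circ\calR(t_i,\pi_{M,\bfs})=1$.
\end{lem}

\begin{proof}
The operator is induced from an operator for $\GL_{k_i}\times\GL_{k_{i+1}}\subset\GL_{k_i+k_{i+1}}$, which depends neither on $G$ nor on $\pi_0$. Up to a twist, it depends on $\bfs$ only through $s_i-s_{i+1}$, and a purely imaginary twist can be absorbed in $\phi_i$. Since induction is faithful and $x_{t_i}=0$, the assertions follow from Theorem \ref{so}(1) and Corollary \ref{soscalar}.
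\end{proof}

\subsection{Reduction}\label{red}

\begin{dfn}
Let $\phi$ be an $A$-parameter for $\Mp_{2n}$, $\eta$ a character of $A_\phi$, and $\pi$ an irreducible genuine unitary representation of $\Mp_{2n}$. We say that $(\pi,\phi,\eta)$ has property $(\mathrm P_k)$ if the following conditions hold for every $A$-parameter $\phi'$ for $\GL_k$. Here $\tau=\tau(\phi')$, and the operators are normalized using $(\phi';\phi)$.
\begin{enumerate}[(i)]
\item $\calR(\tau_s\otimes\pi)$ is holomorphic at $s=0$.
\item $\calR(\tau^\vartheta_{-s}\otimes\pi)\circ\calR(\tau_s\otimes\pi)=1$.
\item If $\phi'$ is self-dual and all its irreducible symplectic summands occur in $\phi$, then $R(\tau\otimes\pi)$ is the scalar $\eta(a_{\phi'})$.
\end{enumerate}
Property $(\mathrm P)$ means $(\mathrm P_k)$ for all $k$.
\end{dfn}

\begin{prop}\label{key}
If $\pi$ is an irreducible summand of $\pi_{\phi,\eta}$, then $(\pi,\phi,\eta)$ has property $(\mathrm P)$.
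\end{prop}

Two formal lemmas connect this proposition with the main theorem.

\begin{lem}\label{mult}
If $(\pi_0,\phi_0,\eta_0)$ has property $(\mathrm P)$, then Theorem \ref{main}(2) holds for $\pi_0$ and all $\phi_1,\dots,\phi_m$.
\end{lem}

\begin{proof}
By Lemma \ref{gl} and conditions (i) and (ii), each $\calR(t_i,\cdot)$ is holomorphic at $0$, and \eqref{cocycle} holds for $w=w'=t_i$. As \eqref{cocycle} also holds when lengths add, induction on the length gives the result.
\end{proof}

\begin{lem}\label{heredity}
Let $\tau=\tau(\phi_1)$ and $\tau'=\tau(\phi_2)$. Let $\pi$ be a genuine unitary representation of $\Mp_{2n}$ of finite length, and put $\Pi=\tau'\rtimes\pi$. Normalize the operators for $\pi$ using a parameter $\phi$, and those for $\Pi$ using $\phi\oplus\phi_2\oplus\phi_2^\vee$.
\begin{enumerate}[(1)]
\item Conditions \textup{(i)} and \textup{(ii)} hold for $(\tau,\pi)$ if and only if they hold for $(\tau,\Pi)$.
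\item Suppose that they hold and that $\phi_1$ is self-dual. Then $R(\tau\otimes\pi)$ is a scalar $c$ if and only if $R(\tau\otimes\Pi)$ is the scalar $c$. If $\tau'=\tau$, then $R(\tau\otimes\Pi)$ is induced by the endomorphism $R(\tau\otimes\pi)$ of $\Pi$.
\end{enumerate}
\end{lem}

\begin{proof}
By induction in stages, $\calR(\tau_s\otimes\Pi)=\calR(t_1t_2t_1,\tau_s\otimes\tau'\otimes\pi)$. Put $C(\tau_s)=\calR(t_1,\tau_s\otimes\tau'\otimes\pi)$. By Lemma \ref{gl}, this operator is holomorphic and invertible at $0$. Since $t_1t_2t_1$ is reduced, the same lemma gives
\[
\calR(\tau_s\otimes\Pi)=C(\tau^\vartheta_{-s})\inv\circ\Ind\bigl(1_{\tau'}\otimes\calR(\tau_s\otimes\pi)\bigr)\circ C(\tau_s).
\]
This proves (1). The operator $C$ is functorial in $\tau$, so $R(\tau\otimes\Pi)$ is conjugate to $\Ind(1_{\tau'}\otimes R(\tau\otimes\pi))$. If $\tau'=\tau$, the formula gives $R(t_1t_2t_1)=R(t_1)R(t_2)R(t_1)$, and $R(t_1)=1$ by Lemma \ref{gl}.
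\end{proof}

\begin{prop}
Theorem \ref{main} follows from Proposition \ref{key}.
\end{prop}

\begin{proof}
Apply condition (iii) to the irreducible symplectic summands of $\phi$. It shows that $\pi$ and $\phi$ determine $\eta$, which is (1). Part (2) is Lemma \ref{mult}.

We prove (3) first for $m=1$, $w=t_1$ and $\tau=\tau(\phi_1)$ self-dual. Let $\pi\subset\tau\rtimes\pi_0$ be irreducible. It lies in $\Pi_\phi$ by Lemma \ref{induction}. Since $\phi_1\subset\phi$, condition (iii) gives $R(\tau\otimes\pi)=\eta_\pi(a_{\phi_1})$. By the last assertion of Lemma \ref{heredity}, $R(\tau\otimes\pi_0)$ acts on $\pi$ by the same scalar, which is $\eta_\pi(x_w)$.

Now let $m$ be arbitrary. By \eqref{conj}, assertion (3) is stable under products in $\WW_\phi$, and under replacing $(\phi_M,w)$ by $(w_1\phi_M,w_1ww_1\inv)$. We may thus assume that $\phi_i\cong\phi_j^\vee$ implies $\phi_i\cong\phi_j$. Then $\WW_\phi$ is a product of symmetric groups and groups of signed permutations, and it is generated by transpositions and single sign changes. Conjugating again, we are reduced to $w=t_i$.

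If $i<m$, then $R_P(w,\pi_M)=1$ and $x_w=0$. If $i=m$, write $\tau(\phi_m)\rtimes\pi_0$ as a direct sum of irreducible representations $\pi'$. By the case $m=1$, our operator acts on $\Ind(\tau(\phi_1)\otimes\dots\otimes\tau(\phi_{m-1})\otimes\pi')$ by $\eta_{\pi'}(a_{\phi_m})$. By Lemma \ref{induction}, this equals $\eta_\pi(x_w)$ for each irreducible summand $\pi$ of that representation. By (1), the scalar depends only on the isomorphism class of $\pi$. This proves (3).

Finally, (3) and Lemma \ref{induction} show that the left side of (4) is $\sum_\eta\eta(x+x_w)\tr\pi_{\phi,\eta}(f)$. Now use \eqref{ecr}.
\end{proof}

\section{Preparations for the proof of Proposition \ref{key}}

In \S\S\ref{functionals}--\ref{transfer} we fix $k\ge1$, $n_0\ge0$ and $d>n_0+k+1$, and we put
\[
n=n_0+k,\qquad r=n+d,\qquad r_0=n_0+d.
\]
Let $\pi_0$ be an irreducible genuine unitary representation of $\Mp_{2n_0}$, and put $\sigma_0=\theta_d(\pi_0)$. Let $\tau=\tau(\phi_1)$ for an $A$-parameter $\phi_1$ for $\GL_k$.

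\subsection{Two maps on the Weil representation}\label{functionals}

Let $X,X^*,Y,Y^*$ be the spans of the vectors $x_j,x_j^*,y_j,y_j^*$ with $1\le j\le k$. Write $V=X\oplus V_\circ\oplus X^*$ and $W=Y\oplus W_\circ\oplus Y^*$, with $V_\circ\cong V_{r_0}$ and $W_\circ\cong W_{n_0}$. Put
\[
G=\Mp_{2n},\qquad G_0=\Mp_{2n_0},\qquad H=\SO(V),\qquad H_0=\SO(V_\circ).
\]
Let $P=MN$ and $Q=LU$ be the stabilizers of $Y$ and $X$. We write $M=m(\GL_k)\times G_0$ and $L=l(\GL_k)\times H_0$. The modulus characters are $|\det|^{2\rho_P}$ and $|\det|^{2\rho_Q}$, where $2\rho_P=2n-k+1$ and $2\rho_Q=2r-k$. Let $Z_N\subset N$ and $Z_U\subset U$ be the subgroups acting trivially on $Y^\perp$ and $X^\perp$. They are the groups of symmetric and of alternating $k\times k$ matrices.

Let $\dot w_P$ and $\dot w_Q$ be the representatives of $t_1$. By \cite[Proposition 8.1]{Is1}, whose matrix computation is valid over any field, they act by $(-1)^k$ on $W_\circ$ and $V_\circ$, and for $1\le j\le k$ by
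\begin{equation}\label{matrices}
\begin{aligned}
\dot w_Py_j&=(-1)^{n-j+1}y^*_{k+1-j},&\qquad\dot w_Py_j^*&=(-1)^{n-j}y_{k+1-j},\\
\dot w_Qx_j&=(-1)^{r-j+1}x^*_{k+1-j},&\dot w_Qx_j^*&=(-1)^{r-j+1}x_{k+1-j}.
\end{aligned}
\end{equation}

Put $\Omega=\overline\omega_{r,n}$ and $\Omega_0=\overline\omega_{r_0,n_0}$. They act on $\calS(V^k\times V^{n_0})$ and $\calS(V_\circ^{n_0})$ by the complex conjugates of the formulas \eqref{weil}. Give $V\otimes W$ the symplectic form $b_q\otimes\an{\,,\,}$, and identify $v\in V^n$ with $\sum_jv_j\otimes y_j^*$. The Heisenberg operators $\rho(z)$, $z\in V\otimes W$, on the space of $\Omega$ satisfy
\[
\rho(z)\rho(z')=\psi(-\half\an{z,z'})\rho(z+z'),\qquad\Omega(g,h)\rho(z)\Omega(g,h)\inv=\rho(ghz).
\]
For $z\in V^n$, the operator $\rho(z)$ is translation by $z$. For $z\in\sum_jV\otimes y_j$, it is multiplication by $v\mapsto\psi(\an{z,v})$.

Define maps $\delta,\hat\delta\colon\Omega\to\Omega_0$ by
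\[
\delta(\varphi)(v)=\int_{X^{n_0}}\varphi(0,x+v)\,dx,\qquad
\hat\delta(\varphi)(v)=\int_{X^k}\int_{X^{n_0}}\varphi(x',x+v)\,dx\,dx'.
\]
By \eqref{weil}, both are $N\times U$-invariant and $G_0\times H_0$-equivariant. Moreover $\delta\rho(z)=\delta$ for $z\in\Lambda$, and $\hat\delta\rho(z)=\hat\delta$ for $z\in\hat\Lambda$, where
\[
\Lambda=V\otimes Y+X\otimes W_\circ,\qquad\hat\Lambda=X\otimes W+V_\circ\otimes Y.
\]
Indeed, $\delta$ and $\hat\delta$ are evaluation at $0$ in the mixed models of $\Omega$ on the $\Omega_0$-valued Schwartz functions on
\[
\Lambda^*=V\otimes Y^*+X^*\otimes W_\circ\qquad\text{and}\qquad\hat\Lambda^*=X^*\otimes W+V_\circ\otimes Y^*.
\]
Put $e=\sum_{j\le k}x_j\otimes y_j^*$ and $e^*=\sum_{j\le k}x_j^*\otimes y_j$, and define
\[
\lambda=\delta\circ\rho(e),\qquad\hat\lambda=\hat\delta\circ\rho(e^*).
\]
These maps are again $N\times U$-invariant and $G_0\times H_0$-equivariant. Composition with $\Omega(m(a),l(a))$ multiplies each of them by $|\det a|^{\rho_P+\rho_Q}$.

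For $a\in\mathrm M_k(F)$ put $\Phi_\varphi(a)=\delta(\rho(\sum a_{ij}x_i\otimes y_j^*)\varphi)$. This is an $\Omega_0$-valued Schwartz function. Let $\hat\Phi_\varphi(a)=\int\Phi_\varphi(a')\psi(\tr aa')\,da'$ be its Fourier transform. Then $\lambda(\varphi)=\Phi_\varphi(1)$ and $\hat\lambda(\varphi)=\hat\Phi_\varphi(1)$, so that
\begin{equation}\label{GJ}
\lambda(\Omega(m(a))\varphi)=|\det a|^{r+\frac12}\Phi_\varphi(a),\qquad
\hat\lambda(\Omega(m(a))\varphi)=|\det a|^{r+\frac12-k}\hat\Phi_\varphi(a\inv).
\end{equation}

\begin{lem}\label{exchange}
Put $w'=\dot w_Q\,l((-1)^{d+1})$. For every $\varphi\in\Omega$,
\[
\int_N\hat\lambda(\Omega(\dot w_P\nu)\varphi)\,d\nu=|2|^{k/2}\int_U\lambda(\Omega({w'}\inv u)\varphi)\,du,
\]
and both integrals converge absolutely in $\Omega_0$.
\end{lem}

\begin{proof}
By \eqref{matrices}, the vectors $w'e$ and $\dot w_P\inv e^*$ are both equal to
\[
E=\sum_{j=1}^k(-1)^{n-j}x^*_{k+1-j}\otimes y_j^*.
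\]
Hence $\lambda\Omega({w'}\inv)=\delta\Omega({w'}\inv)\rho(E)$ and $\hat\lambda\Omega(\dot w_P)=\hat\delta\Omega(\dot w_P)\rho(E)$.

Let $\iota$ be the operator on $\Omega_0$ given by $\iota\varphi_0(v)=\varphi_0((-1)^kv)$. The operator $\Omega({w'}\inv)$ is a linear change of variables. Apply \eqref{weil} along a reduced expression for $\dot w_P$. The Weil indices cancel by the definition of $\dot w_{\alpha_n}$. So $\Omega(\dot w_P)$ is the unitary Fourier transform in the first $k$ variables, composed with a signed permutation of these variables and with multiplication of the others by $(-1)^k$. Fourier inversion now gives
\begin{equation}\label{twoavg}
\delta\,\Omega({w'}\inv)=\iota\int_{X^*\otimes W_\circ}\delta\rho(z)\,dz,\qquad
\hat\delta\,\Omega(\dot w_P)=|2|^{k/2}\,\iota\int_{V_\circ\otimes Y^*}\hat\delta\rho(z)\,dz.
\end{equation}

Put $\kappa=\delta\rho(E)$ and $\hat\kappa=\hat\delta\rho(E)$. For $\nu\in N$ we have $\nu\inv E=E+z+z'$, with $z\in X^*\otimes W_\circ$ and $z'\in X^*\otimes Y\subset\Lambda$. These vectors lie in the isotropic subspace $X^*\otimes W$. Therefore $\kappa\Omega(\nu)=\delta\rho(\nu\inv E)=\delta\rho(z)\rho(E)$. The map $\nu\mapsto z$ is a measure-preserving isomorphism $Z_N\backslash N\to X^*\otimes W_\circ$.

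In the same way, $\hat\kappa\Omega(u)=\hat\delta\rho(z)\rho(E)$ for $u\in U$, where $z$ is now the component of $u\inv E$ in $V_\circ\otimes Y^*$. This defines a measure-preserving isomorphism $Z_U\backslash U\to V_\circ\otimes Y^*$. Thus \eqref{twoavg} yields
\begin{equation}\label{avg}
\lambda\,\Omega({w'}\inv)=\iota\int_{Z_N\backslash N}\kappa\,\Omega(\nu)\,d\nu,\qquad
\hat\lambda\,\Omega(\dot w_P)=|2|^{k/2}\,\iota\int_{Z_U\backslash U}\hat\kappa\,\Omega(u)\,du.
\end{equation}

Next we show that
\begin{equation}\label{centre}
\int_{Z_U}\kappa\,\Omega(u)\,du=\int_{Z_N}\hat\kappa\,\Omega(\nu)\,d\nu.
\end{equation}
After a signed renumbering of the bases of $X$ and $X^*$, we may assume that $E=\sum_jx_j^*\otimes y_j^*$. Put $\Phi=\Phi_{\rho(E)\varphi}$. Evaluated at $\varphi$, the left side of \eqref{centre} is the integral of $\Phi$ over the alternating matrices, with the measure $\prod_{i<j}da_{ij}$. By \eqref{weil}, the right side is
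\[
\int_{c={}^tc}\int_{\mathrm M_k(F)}\Phi(a)\,\psi\Bigl(-\sum_ic_{ii}a_{ii}-\sum_{i<j}c_{ij}(a_{ij}+a_{ji})\Bigr)\,da\prod_{i\le j}dc_{ij}.
\]
The two agree by Fourier inversion.

Integrate the two formulas in \eqref{avg} over $U$ and $N$ respectively. By \eqref{centre}, both sides of the lemma become the same integral over $(Z_N\backslash N)\times(Z_U\backslash U)$.

It remains to justify Fubini's theorem. We have $\kappa(\Omega(\nu,u)\varphi)=\delta(\rho(\nu\inv u\inv E)\varphi)$. The component of $\nu\inv u\inv E$ in $\Lambda^*$ consists of $u\inv E$ and the coordinate of $\nu$ in $Z_N\backslash N$. It therefore defines a closed algebraic embedding of $U\times(Z_N\backslash N)$ into $\Lambda^*$. The component in $V_\circ\otimes W_\circ$ is polynomial in these coordinates, and the component in $\Lambda$ contributes only a phase. So the integrand has compact support if $F$ is nonarchimedean, and decreases rapidly in each continuous seminorm otherwise. The same argument applies to $\hat\kappa$, using $\hat\Lambda^*$.
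\end{proof}

\subsection{The equivariant map}

Let $\calB$ be the map in \eqref{Bequiv} for $\pi_0$. We let $\calB(\varphi_0)$ act on the Hilbert space of $\tau\otimes\pi_0$ through the second factor. Let $\varphi\in\Omega$, and let $\scrF_s\in\tau_s\rtimes\pi_0$ be a section whose restriction to $K$ is independent of $s$. Following \cite[\S8]{GI1}, with the roles of the two groups exchanged, put
\[
\calT_s(\varphi\otimes\scrF_s)(h)=\int_{NG_0\backslash G}\calB\bigl(\lambda(\Omega(g,h)\varphi)\bigr)\,\scrF_s(g)\,dg\qquad(h\in H).
\]
Define $\hat\calT_s$ in the same way with $\hat\lambda$ in place of $\lambda$.

Use the Iwasawa decomposition and \eqref{GJ}. The two integrals become integrals over $g\in K$ of
\begin{equation}\label{zeta}
\begin{gathered}
\int_{\GL_k}|\det a|^{s+d+\frac k2}\bigl(\tau(a)\otimes\calB(\Phi(a))\bigr)\scrF_s(g)\,da,\\
\int_{\GL_k}|\det a|^{-s-d+\frac k2}\bigl(\tau(a\inv)\otimes\calB(\hat\Phi(a))\bigr)\scrF_s(g)\,da,
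\end{gathered}
\end{equation}
where $\Phi=\Phi_{\Omega(g,h)\varphi}$ and $da$ is a Haar measure on $\GL_k$. Recall that $\tau$ is unitary and $d>k$. So $\calT_s$ converges absolutely for $\myre s>-1$, where it is holomorphic in $s$ and continuous in $\varphi$. The integral $\hat\calT_s$ converges absolutely for $\myre s\ll0$. By \eqref{Bequiv} and the equivariance of $\lambda$ and $\hat\lambda$, both integrals define sections of $\tau_s\rtimes\sigma_0$.

Call $\varphi$ finite if it is finite under the maximal compact subgroups of $G$ and $H$. For finite $\varphi$, the two sections lie in a fixed finite-dimensional space in the compact picture. By \eqref{zeta}, their matrix coefficients are finite sums of Godement--Jacquet integrals: for $\tau$ at $s+d+\half$, and for $\tau^\vee$ at $\half-s-d$. By \cite{GJ,Ja}, they continue meromorphically and satisfy
\begin{equation}\label{fe}
\hat\calT_s=\gamma(s+d+\half,\tau,\psi)\,\calT_s.
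\end{equation}
We use the same notation for the maps attached to $\tau^\vartheta$.

\begin{prop}\label{comm}
Let $\phi_0$ be any $A$-parameter for $\Mp_{2n_0}$. Normalize the operators for $\pi_0$ using $\phi_0$, and those for $\sigma_0$ using $\phi_0\oplus S_{2d}$. For finite $\varphi$ we have
\[
\calT_{-s}\bigl(\varphi\otimes\calR(\tau_s\otimes\pi_0)\scrF_s\bigr)=\beta(s,\tau)\,\calR(\tau_s\otimes\sigma_0)\,\calT_s(\varphi\otimes\scrF_s),
\]
where
\[
\beta(s,\tau)=z_\tau^d\,\varepsilon(\half+s,\tau,\psi)^{-2d}\,\frac{L(d+\half-s,\tau^\vee)}{L(d+\half+s,\tau)}.
\]
The function $\beta(s,\tau)$ is holomorphic at $0$ and satisfies $\beta(s,\tau)\beta(-s,\tau^\vee)=1$. If $\tau$ is self-dual, then $\beta(0,\tau)=1$.
\end{prop}

\begin{proof}
Let $\myre s\gg0$, and write $\calM$ for the unnormalized operators. Unfold the intertwining integral and substitute $\dot w_Pg$ for $g$. This gives
\begin{align*}
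\hat\calT_{-s}(\varphi\otimes\calM\scrF_s)(h)
&=\int_{G_0\backslash G}\calB\bigl(\hat\lambda(\Omega(g,h)\varphi)\bigr)\scrF_s(\dot w_P\inv g)\,dg\\
&=\int_{NG_0\backslash G}\int_N\calB\bigl(\hat\lambda(\Omega(\dot w_P\nu g,h)\varphi)\bigr)\scrF_s(g)\,d\nu\,dg.
\end{align*}
On the other hand, $\dot w_Q\inv=l((-1)^{d+1}){w'}\inv$, so
\[
\calM\calT_s(\varphi\otimes\scrF_s)(h)=z_\tau^{d+1}\int_{NG_0\backslash G}\int_U\calB\bigl(\lambda(\Omega(g,{w'}\inv uh)\varphi)\bigr)\scrF_s(g)\,du\,dg.
\]
To see that these double integrals converge absolutely, replace $\calB(\cdot)$ and $\scrF_s(\cdot)$ by their norms. The norms are invariant under $G_0\times H_0$. Each double integral then becomes a composite of two scalar integrals: one of the form \eqref{zeta}, and the intertwining integral of a section induced from $|\det|^{\myre s}$ and bounded on the maximal compact subgroup. Both converge for $\myre s\gg0$.

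Lemma \ref{exchange} now gives $\hat\calT_{-s}(\varphi\otimes\calM\scrF_s)=|2|^{k/2}z_\tau^{d+1}\calM\calT_s(\varphi\otimes\scrF_s)$. Apply \eqref{fe} to $\tau^\vartheta$, and use $\gamma(s,\tau,\psi)\gamma(1-s,\tau^\vee,\psi)=z_\tau$. We obtain the meromorphic identity
\[
\calT_{-s}(\varphi\otimes\calM\scrF_s)=|2|^{k/2}z_\tau^d\,\gamma(s-d+\half,\tau,\psi)\,\calM\calT_s(\varphi\otimes\scrF_s).
\]
The summand $S_{2d}$ contributes to the orthogonal normalizing factor the term
\[
\gamma_A(s,\phi_1^L\otimes S_{2d}^L,\psi)=\varepsilon(s,\tau,\psi)^{2d}\,\frac{L(s+d+\half,\tau)}{L(s-d+\half,\tau)}.
\]
By \eqref{maximal}, the asserted identity therefore holds with
\[
\beta(s,\tau)=z_\tau^d\,\frac{\varepsilon(s-d+\half,\tau,\psi)}{\varepsilon(s+\half,\tau,\psi)\,\varepsilon(s,\tau,\psi)^{2d}}\cdot\frac{L(d+\half-s,\tau^\vee)}{L(d+\half+s,\tau)}.
\]
This is the stated expression, because $\varepsilon(s,\tau,\psi)=\varepsilon(\half,\tau,\psi)C^{1/2-s}$ for some $C>0$. The $L$-factors are finite at $s=0$ since $d>k$. The remaining assertions follow from $\varepsilon(\half+s,\tau,\psi)\varepsilon(\half-s,\tau^\vee,\psi)=z_\tau$.
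\end{proof}

\subsection{Non-vanishing}

\begin{lem}\label{nonvan}
For every nonzero $\scrF\in\tau\rtimes\pi_0$ there is a finite $\varphi$ with $\calT_0(\varphi\otimes\scrF)\ne0$.
\end{lem}

\begin{proof}
Suppose not. By continuity, $\calT_0(\varphi\otimes\scrF)(1)=0$ for all $\varphi\in\Omega$. Translating by an element of $K$, we may assume that $\scrF(1)\ne0$.

Put $p=\dim Y^\perp=2n_0+k$. Since $p\le r_0$, we can write $V=(Z\oplus Z^*)\perp V'$, where $Z$ and $Z^*$ are dual isotropic subspaces of $V_\circ$ of dimension $p$. A partial Fourier transform in the $Z$-variables gives
\[
\Omega\cong\calS(W^p)\mathbin{\hat\otimes}\Omega',\qquad\Omega_0\cong\calS(W_\circ^p)\mathbin{\hat\otimes}\Omega_0'.
\]
Here $\Omega'=\overline\omega_{r-p,n}$ and $\Omega'_0=\overline\omega_{r_0-p,n_0}$, and the symplectic groups act linearly on the first factors. In these models
\[
\Phi_{f\otimes\varphi'}(a)=\res(f)\otimes\Phi_{\varphi'}(a),\qquad\res(f)(t)=\int_{Y^p}f(t+y)\,dy\quad(t\in W_\circ^p).
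\]
Compute $\calT_0$ on the open cell $P\bar N$. Our assumption becomes
\begin{equation}\label{cell}
\int_{\bar N}D\bigl(\res(\bar\nu f),\Omega'(\bar\nu)\varphi'\bigr)\scrF(\bar\nu)\,d\bar\nu=0\qquad\text{for all }f,\varphi',
\end{equation}
where
\[
D(f_0,\varphi')=\int_{\GL_k}|\det a|^{d+\frac k2}\,\tau(a)\otimes\calB\bigl(f_0\otimes\Phi_{\varphi'}(a)\bigr)\,da.
\]

Let $\mathcal U\subset W^p$ be the open set of bases of subspaces complementary to $Y^*$. Then $\mathcal O=\mathcal U\cap(Y^\perp)^p$ is the set of bases of $Y^\perp$. The group $\bar N$ preserves $\mathcal U$, and it acts simply transitively on the coisotropic complements of $Y^*$. Hence $(\bar\nu,t)\mapsto\bar\nu\inv t$ is a closed embedding of $\bar N\times\mathcal O$ into $\mathcal U$.

Given $\alpha\in C_c^\infty(\bar N)$ and $f_1\in C_c^\infty(\mathcal O)$, we can therefore choose $f\in C_c^\infty(\mathcal U)$ with $f(\bar\nu\inv t)=\alpha(\bar\nu)f_1(t)$. Then $\res(\bar\nu f)=\alpha(\bar\nu)f_0$, where $f_0=\res(f_1)$. Since $\alpha$ is arbitrary, \eqref{cell} implies that $D(f_0,\varphi')\scrF(1)=0$.

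Next, for $\Phi\in C_c^\infty(\GL_k)$ and $\varphi'_0\in\Omega'_0$, we can choose $\varphi'$ with $\Phi_{\varphi'}(a)=\Phi(a)\varphi_0'$. Letting $\Phi$ approach the Dirac measure at $1$, we obtain $\calB(f_0\otimes\varphi_0')\scrF(1)=0$. By \eqref{Bnorm},
\begin{equation}\label{positive}
\int_{\Sp(W_\circ)}(gf_0,f_0)\,(\Omega_0'(g)\varphi'_0,\varphi'_0)\,(\pi_0(g)\scrF(1),\scrF(1))\,dg=0.
\end{equation}

We conclude as in J.-S.~Li's non-vanishing argument \cite{JSL1}. Fix $\varphi_0'\ne0$, and take $f_1\ge0$ nonzero and supported close to a fixed point of $\mathcal O$. Then $f_0$ is supported close to a fixed tuple that spans $W_\circ$. So $(gf_0,f_0)$ is nonnegative, positive at $g=1$, and supported in as small a neighbourhood of $1$ as we wish. The product of the other two factors in \eqref{positive} is continuous and positive at $1$. The integral therefore has positive real part, a contradiction.
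\end{proof}

\subsection{Transfer of property $(\mathrm P)$}\label{transfer}

\begin{prop}\label{descent}
Let $d>n_0+k+1$, and let $\pi_0$ be an irreducible genuine unitary representation of $\Mp_{2n_0}$. If $\theta_d(\pi_0)\subset\sigma_{\phi_0\oplus S_{2d},\eta'}$, then $(\pi_0,\phi_0,\eta'|_{A_{\phi_0}})$ has property $(\mathrm P_k)$.
\end{prop}

\begin{proof}
By Theorem \ref{so}(1), the right side of the identity in Proposition \ref{comm} is holomorphic at $0$. Suppose that $\calR(\tau_s\otimes\pi_0)\scrF_s$ had a pole there. Its leading Laurent coefficient $\scrF'$ would satisfy $\calT_0(\varphi\otimes\scrF')=0$ for all finite $\varphi$, contrary to Lemma \ref{nonvan} for $\tau^\vartheta$. This proves (i).

Applying Proposition \ref{comm} twice, and using Theorem \ref{so}(1), we get
\[
\calT_s\Bigl(\varphi\otimes\bigl(\calR(\tau^\vartheta_{-s}\otimes\pi_0)\calR(\tau_s\otimes\pi_0)-1\bigr)\scrF_s\Bigr)=0.
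\]
The same argument with the leading coefficient proves (ii).

Let $\tau=\tau(\phi_1)$ be as in (iii). The map $\calT_0$ is functorial in $\tau$, and the isomorphism $\calA\colon\tau^\vartheta\to\tau$ is the same for both groups. Since $\beta(0,\tau)=1$, Corollary \ref{soscalar} gives
\[
\calT_0\bigl(\varphi\otimes R(\tau\otimes\pi_0)\scrF\bigr)=R(\tau\otimes\sigma_0)\calT_0(\varphi\otimes\scrF)=\eta'(a_{\phi_1})\calT_0(\varphi\otimes\scrF).
\]
Now (iii) follows from Lemma \ref{nonvan}.
\end{proof}

Combining this with Theorem \ref{temperedlift}, we obtain the following over every $F$.

\begin{cor}\label{tempered}
Proposition \ref{key} holds for tempered $\phi$.
\end{cor}

\subsection{Langlands quotients}\label{langlands}

\begin{prop}\label{Lmember}
Let $\phi$ be an $A$-parameter for $\Mp_{2n}$, and let $\pi=\pi^L_{\phi,\eta}$ be as in Theorem \ref{packets}(3). If $(\pi,\phi,\eta')$ has property $(\mathrm P_k)$ for all $k\le2n$, then $\eta'=\eta$.
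\end{prop}

\begin{proof}
Put $\pi^t=\pi_{\phi^t,\eta^t}$. By Corollary \ref{tempered} and Lemma \ref{mult}, the cocycle relation holds for inducing data whose metaplectic factor is $\pi^t$. We need the following fact.

\smallskip
$(*)$ \emph{Let $\pi_M=\tau_M\otimes\pi^t$ be tempered, and let $\mathbf e\in\R^m$ be dominant, that is, $e_1\ge\dots\ge e_m\ge0$. Then every $\calR(w,\pi_{M,\bfs})$ is holomorphic and nonzero at $\bfs=\mathbf e$.}
\smallskip

To see this, write $w=w'w''$, where $w''$ fixes $\mathbf e$ and $w'$ has minimal length in its coset modulo the stabilizer of $\mathbf e$. The element $w''$ is a product of generators $t_i$ fixing $\mathbf e$, so its operator is holomorphic and invertible at $\mathbf e$. The positive roots made negative by $w'$ are strictly positive on $\mathbf e$. Hence the integral $\calM(w',\cdot)$ converges near $\mathbf e$ and is nonzero, and its normalizing factor is finite and nonzero at $\mathbf e$. This proves $(*)$.

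Let $\xi\boxtimes S_b$ be an irreducible symplectic summand of $\phi$, and put $\tau=\tau(\xi\boxtimes S_b)$. With the notation of Theorem \ref{packets}(3), put
\[
\Delta_s=\tau(\xi)_{s+\frac{b-1}2}\otimes\tau(\xi)_{s+\frac{b-3}2}\otimes\dots\otimes\tau(\xi)_{s-\frac{b-1}2}\otimes\tau(\xi_1)_{e_1}\otimes\dots\otimes\tau(\xi_l)_{e_l}\otimes\pi^t.
\]
The two Langlands quotient maps induce a surjection $p_s\colon\Ind(\Delta_s)\to\tau_s\rtimes\pi$. Let $w\in\WW_{b+l}$ reverse the order of the first $b$ letters and change their signs. Then $\calA_w$ maps $w\Delta_s$ to $\Delta_{-s}$, and we claim that
\begin{equation}\label{stages}
\calA\circ\calR(\tau_s\otimes\pi)\circ p_s=p_{-s}\circ\calA_w\circ\calR(w,\Delta_s).
\end{equation}
Indeed, the two operators $\calR$ have the same element $w_T$, so they are given by the same integral for $\myre s\gg0$. They have the same normalizing factor, because $\pi$ has $L$-parameter $\phi^L$. Under induction in stages, $\calA_w$ becomes the map $f\mapsto\calA_w\circ f\circ\vartheta$ on the standard module of $\tau$. This map preserves the Jacquet integral, since $\vartheta$ preserves the pinning. It therefore induces $\calA$ on $\tau$, which proves \eqref{stages}.

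Choose $w_1\in\WW_{b+l}$ so that $\Delta^+_s=w_1\inv\Delta_s$ has dominant exponents at $s=0$. We can arrange that, for each $j\le b/2$, the factors coming from positions $j$ and $b+1-j$ are adjacent in $\Delta^+_s$. Then $w'=w_1\inv ww_1$ is the product of the generators $t_i$ exchanging these pairs and, if $b$ is odd, of the last generator $t_{b+l}$. In the latter case, the last general linear factor of $\Delta_0^+$ is isomorphic to $\tau(\xi)$. By Lemma \ref{gl}, Corollary \ref{tempered} and \eqref{surj},
\begin{equation}\label{eigen}
\calA_{w'}\circ\calR(w',\Delta_0^+)=\eta(a_{\xi\boxtimes S_b}).
\end{equation}

Put $q_s=p_s\circ\calR(w_1,\Delta^+_s)$. It is holomorphic at $0$ by $(*)$. Since $ww_1=w_1w'$, the cocycle relation and \eqref{stages} give
\[
\calA\circ\calR(\tau_s\otimes\pi)\circ q_s=q_{-s}\circ\calA_{w'}\circ\calR(w',\Delta^+_s).
\]
Set $s=0$. By the hypothesis and \eqref{eigen}, we get $\eta'(a_{\xi\boxtimes S_b})\,q_0=\eta(a_{\xi\boxtimes S_b})\,q_0$.

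It remains to show that $q_0\ne0$. Let $w_0$ reverse the order of the first $b$ letters without changing their signs, and change the signs of the last $l$ letters. The operator $\calR(w_0,\cdot)$ is holomorphic at $\Delta_0$. There it is induced from the long intertwining operators of the two standard modules, so it factors through $p_0$ by the Langlands classification. But
\[
\calR(w_0,\Delta_0)\circ\calR(w_1,\Delta^+_0)=\calR(w_0w_1,\Delta_0^+),
\]
and this is nonzero by $(*)$. Hence $q_0\ne0$.
\end{proof}

\section{Proof of Proposition \ref{key}}\label{proof}

\subsection{Self-dual cuspidal representations}

The following lemma is a variant of \cite[\S6.2]{Ar}. The type of a self-dual representation is either orthogonal or symplectic.

\begin{lem}\label{cuspidal}
Let $\dot F$ be totally real, and let $S$ be a finite set of places containing the real ones. Fix a type and an integer $m\ge1$. For each $v\in S$, let $\xi_v$ be an $m$-dimensional sum of distinct irreducible representations of $L_{\dot F_v}$ of that type. Assume that:
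\begin{enumerate}[(a)]
\item some $\xi_v$ is irreducible;
\item at each real place, $\xi_v$ has at most one summand of dimension one;
\item at some real place, any two entries of the infinitesimal character of $\xi_v$ differ by at least $2$.
\end{enumerate}
Then there is a self-dual cuspidal representation $\dot\xi$ of $\GL_m$ over $\dot F$ of the given type, tempered at all places, with $\dot\xi_v=\xi_v$ for $v\in S$.
\end{lem}

\begin{proof}
By weak approximation, there is a Hecke character $\chi$ with $\chi^2=1$ and $\chi_v=\det\xi_v$ for $v\in S$. This settles the case $m=1$. If $m$ is odd, we may twist by $\chi$ and assume that the determinants are trivial.

Let $\dot G$ be $\SO_{m+1}$ in the symplectic case. In the orthogonal case, let it be $\Sp_{m-1}$ if $m$ is odd, and the quasi-split group $\SO_m$ attached to $\chi$ if $m$ is even. Each $\xi_v$ is the parameter of a packet of discrete series of $\dot G(\dot F_v)$. By Clozel's limit multiplicity theorem \cite{Cl1}, there is a discrete automorphic representation of $\dot G$ whose component at each $v\in S$ lies in that packet. For the torus $\SO_2$, which is compact at every $v\in S$, one uses Pontryagin duality instead.

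Consider the global parameter of this representation \cite[Theorem 1.5.2]{Ar}. By (c), it is trivial on $\SL_2(\C)$. It is thus a sum of self-dual cuspidal representations of the given type. By (b), each summand is regular algebraic, possibly after a twist by $|\det|^{1/2}$. The summands are therefore tempered at the finite places by \cite[Theorem 2.1.1]{BLGGT}, and at the real places by \cite[Lemme 4.9]{Cl2}. Since tempered packets are disjoint, the localization of the parameter at $v\in S$ is $\xi_v$. By (a), there is only one summand.
\end{proof}

\subsection{Prescribing root numbers}

If $F\ne\C$, fix an irreducible two-dimensional symplectic representation $\mu$ of $L_F$. If $F=\C$, let $\mu$ be the restriction of such a representation of $L_\R$.

\begin{lem}\label{global}
Let $\phi=\bigoplus_{i=1}^t\xi_i\boxtimes S_{b_i}$, where $\xi_1=\xi_2=\mu$, $b_1=b_2=1$, and $\xi_i\boxtimes S_{b_i}$ is irreducible and symplectic for $i\ge3$. Let $\eta$ be a character of $A_\phi$. Then there are a number field $\dot F$, a place $u$ with $\dot F_u\cong F$, a discrete global parameter $\dot\phi=\boxplus_{i=1}^t\,\dot\xi_i\boxtimes S_{b_i}$, and characters $\eta_v$ of $A_{\dot\phi_v}$, almost all trivial, such that:
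\begin{enumerate}[(1)]
\item each $\dot\xi_i$ is tempered at all places, $\dot\xi_{i,u}=\xi_i$, and $\eta_u=\eta$;
\item for $v\ne u$, the character $\eta_v$ factors through \eqref{surj};
\item $\prod_v\eta_v(a_{i,v})=\epsilon_i(\dot\phi)$ for all $i$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1: the cuspidal representations.} Suppose first that $F\ne\C$. Choose a totally real field $\dot F\ne\Q$ with a place $u$ such that $\dot F_u\cong F$ \cite[Lemma 6.2.1]{Ar}. Choose distinct finite places $v_1,\dots,v_t$ of odd residual characteristic, different from $u$.

At each $v_j$, let $\chi'$ and $\chi''$ be the two ramified quadratic characters. Let $\St_a$ be the $a$-dimensional irreducible representation of the factor $\SL_2(\C)$ of $L_{\dot F_{v_j}}$. Put
\[
D_0=0,\qquad D_a=\chi'\St_a\quad(a\text{ odd}),\qquad D_a=\chi''\oplus\chi'\St_{a-1}\quad(a>0\text{ even}).
\]
Put $m_i=\dim\xi_i$. We apply Lemma \ref{cuspidal}, with very regular parameters at the real places other than $u$. It gives an everywhere tempered cuspidal representation $\dot\xi_i$, of the same type as $\xi_i$, with $\dot\xi_{i,u}=\xi_i$ and with the following components at the places $v_j$:
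\[
\begin{array}{c|cc}
&j=i&j\ne i\\\hline
b_i\text{ odd}&\chi'\St_{m_i}&\St_{m_i}\\
b_i\text{ even}&1\oplus D_{m_i-1}&D_{m_i}
\end{array}
\]
These components show that the $\dot\xi_i$ are pairwise distinct.

If $F=\C$, then $\xi_i$ is the trivial character for $i\ge3$. We carry out the construction above for $\R$, and then make a base change to a totally imaginary quadratic extension in which all $v_j$ split. Only $\GL_1$ and $\GL_2$ are involved. The base changes are cuspidal because they are square-integrable above the $v_j$. We replace $u$ and each $v_j$ by a place above it.

\emph{Step 2: the indices with $b_i$ even.} Let $S$ be a finite set containing $u$, the $v_j$, the archimedean places, and the places where some $\dot\xi_i$ ramifies. Let $J$ be the set of indices $j$ such that $b_j$ is even and $\epsilon_j(\dot\phi)\ne\eta(a_{j,u})$. Choose a Hecke character $\chi$ with $\chi^2=1$ that is unramified and nontrivial at $v_j$ for $j\in J$, and trivial at the other places of $S$. We claim that, for $b_i$ even,
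\begin{equation}\label{flip}
\frac{\varepsilon(\half,\dot\xi_i\times\dot\xi_1\chi)}{\varepsilon(\half,\dot\xi_i\times\dot\xi_1)}=\begin{cases}-1&i\in J,\\1&i\notin J.\end{cases}
\end{equation}

For $v\notin S$, we have $\dot\xi_{i,v}\otimes\dot\xi_{1,v}=\zeta\oplus\zeta^\vee$ with $\zeta$ unramified of dimension $m_i$. The local ratio is therefore $\chi_v(-1)^{m_i}$. The product of these ratios over $v\notin S$ equals $\prod_{v\in S}\chi_v(-1)^{m_i}=1$.

For $v=v_j$ with $j\in J$, we have $\dot\xi_{1,v}=\St_2$. The local ratio is $(-1)^c$, where $c$ is the conductor exponent of the even-dimensional representation $\dot\xi_{i,v}\otimes\St_2$. The conductor exponent of $D_a\otimes\St_2$ is $2a$, and that of $\St_2$ is $1$. So $c$ is odd exactly when $i=j$. This proves \eqref{flip}.

Replace $\dot\xi_1$ by $\dot\xi_1\chi$. This changes no component at $u$, and none at a place $v_j$ with $b_j$ odd. In particular the $\dot\xi_i$ remain distinct. Since $b_1=1$, formulas \eqref{epsi} and \eqref{flip} show that now
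\begin{equation}\label{evenok}
\epsilon_i(\dot\phi)=\eta(a_{i,u})\qquad\text{whenever }b_i\text{ is even}.
\end{equation}

\emph{Step 3: the indices with $b_i$ odd.} For such an $i$, the irreducible symplectic representation $\chi'\St_{m_i}$ occurs exactly once in $\dot\phi_{v_i}^t$, namely as $\dot\xi_{i,v_i}$. Consider the character of $A_{\dot\phi^t_{v_i}}$ that takes the value $\epsilon_i(\dot\phi)\eta(a_{i,u})$ on the corresponding basis vector and the value $1$ on the others. Let $\eta_{v_i}$ be its pull-back under \eqref{surj}. Then $\eta_{v_i}(a_{j,v_i})=1$ for $j\ne i$.

Put $\eta_u=\eta$, and $\eta_v=1$ at all remaining places. Condition (3) holds for $b_i$ odd by construction, and for $b_i$ even by \eqref{evenok}.
\end{proof}

\subsection{Completion of the proof}

Suppose first that $\phi$ has the form considered in Lemma \ref{global}, with $\dim\phi=2n$. Let $\pi\subset\pi_{\phi,\eta}$ be irreducible, and take the data given by that lemma. By weak approximation, we can choose $\dot\psi$ so that $\dot\psi_u$ is $\psi$ rescaled by a square. On the double cover, this rescaling changes neither the Weil representations nor the labelled packets.

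Put $\pi_u=\pi$ and $\pi_v=\pi^L_{\dot\phi_v,\eta_v}$ for $v\ne u$. For almost all $v$, this is the unramified representation with $L$-parameter $\dot\phi_v^L$. Let $k\ge2n$ and $d>n+k+1$. Proposition \ref{product} gives characters $\eta'_v$ such that $\theta_d(\pi_v)\subset\sigma_{\dot\phi_v\oplus S_{2d},\eta_v'}$ and
\[
\prod_v\eta'_v(a_{i,v})=\prod_v\eta_v(a_{i,v})\qquad(1\le i\le t).
\]
For $v\ne u$, Propositions \ref{descent} and \ref{Lmember} show that $\eta'_v$ restricts to $\eta_v$ on $A_{\dot\phi_v}$. Hence $\eta'_u(a_{i,u})=\eta(a_{i,u})$ for all $i$. The $a_{i,u}$ generate $A_\phi$, so $\eta'_u$ extends $\eta$. Now apply Proposition \ref{descent} over $F$, with the original character $\psi$. It shows that $(\pi,\phi,\eta)$ has property $(\mathrm P_{k'})$ for all $k'\le k$. As $k$ can be taken arbitrarily large, it has property $(\mathrm P)$.

Suppose next that all irreducible summands of $\phi$ are symplectic, and let $\pi\subset\pi_{\phi,\eta}$. By Lemma \ref{induction}, each irreducible summand of $\tau(\mu)\rtimes\pi$ lies in the packet of $\phi\oplus\mu\oplus\mu$, with a label extending $\eta$. These summands have property $(\mathrm P)$ by the case just treated. By Lemma \ref{heredity}, $(\pi,\phi,\eta)$ has property $(\mathrm P)$.

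Finally, any $\phi$ can be written as $\phi_0\oplus\phi_2\oplus\phi_2^\vee$, where all irreducible summands of $\phi_0$ are symplectic and none of those of $\phi_2$ is. Then $A_\phi=A_{\phi_0}$. By Lemma \ref{induction}, each irreducible $\pi\subset\pi_{\phi,\eta}$ is a summand of $\tau(\phi_2)\rtimes\pi_0$ for some irreducible $\pi_0\subset\pi_{\phi_0,\eta}$. Lemma \ref{heredity} carries property $(\mathrm P)$ from $\pi_0$ to $\pi$. This proves Proposition \ref{key}, and with it Theorem \ref{main}. \qed

\end{document}
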